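# Walker's conjecture for all length vectors and all coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral cohomology ring of every planar polygon space, smooth or singular. We deduce that the cohomology algebra, with coefficients in any nonzero commutative ring, determines the stratum of the length vector. This removes the involution hypothesis from a theorem of Farber, Hausmann and Schütz. It also extends Schütz's solution of Walker's conjecture to singular spaces and arbitrary coefficients, and answers a question of the same three authors about mod 2 cohomology.

## 1. Introduction

Fix $n\ge3$ and put $m=n-1$, $d=n-3$ and $[j]=\{1,\dots,j\}$. A *length vector* is a tuple $\ell$ with $0<\ell_1\le\dots\le\ell_n$. Its planar polygon space is
$$M_\ell=\Big\{z\in(S^1)^n:\ \sum_i \ell_iz_i=0\Big\}\Big/SO(2).$$
Ordering the lengths loses no generality. Complex conjugation defines an involution $\tau$ of $M_\ell$.

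A set $K\subset[n]$ is *short*, *median* or *long* if its weight $\sum_{i\in K}\ell_i$ is respectively less than, equal to or greater than half the total weight. Two vectors lie in the same *stratum* if they have the same long sets. A vector is *generic* if it has no median sets. For non-generic vectors, $M_\ell$ has singularities.

### Previous results

Walker [W] conjectured that the ring $H^*(M_\ell;\mathbb Z)$ determines the stratum of a generic $\ell$. The best results I know of are the following.

* Farber, Hausmann and Schütz [FHS1, Theorem 1] proved that for arbitrary $\ell$ the integral cohomology ring *together with the action of $\tau$* determines the stratum. They dispensed with $\tau$ for *normal* vectors, those for which $\{n-3,n-2,n-1\}$ is not long [FHS1, Theorem 4].
* Schütz [S] proved Walker's conjecture, that is, the case of *generic* vectors and *integral* coefficients.
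* Farber, Hausmann and Schütz [FHS2] proved a mod 2 analogue for generic dominated chains in dimensions at least three. After their Theorem A they state that the planar mod 2 case is unknown.

The ring itself was only partly known. Its additive structure is in [FS], and its "balanced" subring is in [FHS1]. Further products are computed in [S] and [D]. Davis [D] determines the rational ring for generic $\ell$ when all short sets containing $n$ have at most $1+d/2$ elements, and leaves the remaining "exotic products" undetermined. The presentations of Hausmann and Knutson [HK] concern different spaces, namely $M_\ell/\tau$ and spatial polygon spaces, which we do not treat.

### New results

**Theorem A.** *Let $\ell,\ell'$ be arbitrary length vectors with $n$ entries, and let $R$ be any nonzero commutative ring. If $H^*(M_\ell;R)\cong H^*(M_{\ell'};R)$ as graded $R$-algebras, then $\ell$ and $\ell'$ lie in the same stratum.*

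No genericity, normality or compatibility with $\tau$ is assumed. For singular spaces the theorem is new already over $\mathbb Z$. For $R=\mathbb F_2$ it answers the question in [FHS2].

The proof rests on a complete description of the ring. Put
$$\Delta=\{J\subset[m]: J\cup\{n\}\text{ is not long}\},\qquad \mathcal L=\{L\subset[m]:L\text{ is long}\}.$$
These two families determine the stratum.

Let $E$ be the exterior algebra over $\mathbb Z$ on generators $x_1,\dots,x_m$ of degree one. Write $x_J$ for the product of the $x_j$, $j\in J$, in increasing order. Let $I$ be the ideal spanned by the $x_J$ with $J\notin\Delta$, and let $D$ be the ideal spanned by the $x_L$ with $L\in\mathcal L$. Put $B=E/I$. Let $C=\{y(u):u\in D\}$ be a copy of the graded group $D$ with degrees lowered by two, and write $y_L=y(x_L)$.

**Theorem B.** *For every length vector, $H^*(M_\ell;\mathbb Z)\cong B\oplus C$. Here $B$ is a subring, and the other products are as follows.*

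1. *For $e\in E$ and $u\in D$, we have $e\,y(u)=y(eu)$ and $y(u)\,e=y(ue)$.*
2. *If $|L\cap L'|\ge3$, then $y_Ly_{L'}=0$.*
3. *If $L\cap L'=\{a,b\}$ with $a<b$, and $A=L\setminus\{a,b\}$, $A'=L'\setminus\{a,b\}$, then*
$$y(x_ax_bx_A)\,y(x_ax_bx_{A'})=y(x_ax_bx_Ax_{A'}).$$

Any two members of $\mathcal L$ share at least two elements (Lemma 1), so this is the whole multiplication table.

**Corollary C.** *(i) The homotopy types of the spaces $M_\ell$, singular ones included, are in bijection with the strata of ordered length vectors.*

*(ii) If $M_\ell\times Y$ and $M_{\ell'}\times Y$ are homotopy equivalent for some nonempty finite CW complex $Y$, then $\ell$ and $\ell'$ lie in the same stratum.*

Part (i) replaces the bounds of [FHS1, Theorem 5(d)] by an equality.

### Method and credit

We use the Morse theory of [FS]. From [FHS1] we take the involution and the idea of recovering $\Delta$ from $B$. Lemma 2 is in the spirit of the description of polygons by weighted points on a circle [KM]. A union of tori like the one in §2.3 appears in [FHS2], where it is mapped into a manifold bounded by $M_\ell$. The division into cases by long triples follows [S].

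The main new ingredient is a ring retraction $H^*(M_\ell)\to B$. An isomorphism of cohomology algebras need not preserve $B$. We show that, after moving $B$ if necessary, the isomorphism followed by the retraction still maps $B$ onto its counterpart.

## 2. Proof of Theorem B

Coefficients in this section are integral. If $\{n\}$ is long, then $M_\ell$ is empty and $B=C=0$. So assume that $\{n\}$ is not long.

**Lemma 1.** *Let $L,L'\in\mathcal L$ and $i\in L$. Then $[m]\setminus L\in\Delta$, $\;L\setminus\{i\}\notin\Delta$, and $|L\cap L'|\ge2$.*

*Proof.* The set $[n]\setminus L$ is short. The set $(L\setminus\{i\})\cup\{n\}$ is long because $\ell_n\ge\ell_i$. Any two long sets meet, so $L\setminus\{i\}$ meets $L'$ for every $i\in L$. ∎

### 2.1. An arrangement complement

Let $T=(S^1)^n/SO(2)$, identified with the torus $\{z_n=1\}$. Then $H^*(T)=E$, where $x_i$ is the class of the coordinate $z_i$. Set $x_n=0$ and $M=M_\ell\subset T$. For long $K\subset[n]$, let $W_K\subset T$ be the subtorus on which all $z_i$ with $i\in K$ are equal. Put
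$$F=\sum_i\ell_iz_i,\qquad f=-|F|^2,\qquad U=T\setminus\bigcup_{K\text{ long}}W_K .$$
Then $M\subset U$. We use the following facts from [FS, §§4–5], which hold for all $\ell$. The third is also recalled in the proof of [FHS1, Lemma 2].

* **(F1)** The critical points of $f$ outside $M$ are collinear configurations $p_K\in W_K$, one for each long $K$. The point $p_K$ is nondegenerate of index $n-|K|=\dim W_K$, and is a nondegenerate maximum of $f|_{W_K}$.
* **(F2)** The classes $[W_K]$, for $K$ long, form a basis of $H_*(T\setminus M)$.
* **(F3)** For small $\varepsilon>0$, the set $M^\varepsilon=f^{-1}[-\varepsilon,0]$ deformation retracts to $M$.

**Lemma 2.** *The inclusion $M\subset U$ induces isomorphisms in homology and cohomology.*

*Proof.* Give $(S^1)^n$ the metric $\sum\ell_i\,d\vartheta_i^2$, where $\vartheta_i=\arg z_i$, and give $T$ the quotient metric. The ascending gradient flow of $f$ is induced by
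$$\dot\vartheta_i=2\operatorname{Im}(z_i\overline F).$$
Equal coordinates have equal velocities, so each $W_K$, and hence $U$, is invariant.

By (F1), the stable manifold of $p_K$ has dimension $\dim W_K$ and contains a neighbourhood of $p_K$ in $W_K$. The local stable manifold therefore lies in $W_K$. By invariance, so does the whole stable manifold. Thus no trajectory in $U$ converges to any $p_K$, and so $f\to0$ along every trajectory in $U$.

Choose $\varepsilon$ as in (F3) with $M^\varepsilon\subset U$. The forward flow preserves $M^\varepsilon$ and carries each compact subset of $U$ into $M^\varepsilon$ in finite time. Hence $H_*(U,M^\varepsilon)=0$. ∎

It remains to compute $H=H^*(U)$.

### 2.2. The module structure

Let $K$ be long, and choose $a\in K$. The functions $z_i/z_a$, for $i\in K\setminus\{a\}$, are part of a product coordinate system on $T$, and $W_K$ is the set where they all equal $1$. By the Künneth formula, $H^*(T,T\setminus W_K)\to E$ is injective with image $Ew_K$, where
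$$w_K=\pm\prod_{i\in K\setminus\{a\}}(x_i-x_a)$$
is the image of the Thom class. Inverting this map and restricting to $(T,U)$ gives an $E$-linear map
$$\theta_K:Ew_K\to H^*(T,U)$$
that lifts the inclusion $Ew_K\subset E$. By naturality,
$$K\subset K'\ \Longrightarrow\ Ew_{K'}\subset Ew_K\ \text{ and }\ \theta_{K'}=\theta_K|_{Ew_{K'}}.\tag{1}$$

Under the duality $H^*(T,U)=H^*(T,M)\cong H_{m-*}(T\setminus M)$, the class $\theta_K(w_K)$ corresponds to $\pm[W_K]$. By (F2), these classes form a basis of $H^*(T,U)$.

Let $\partial$ be the odd derivation of $E$ with $\partial x_i=1$ for all $i\le m$. Since $x_ax_A=x_a\prod_{j\in A}(x_j-x_a)$, we have
$$\partial(x_ax_A)=\prod_{j\in A}(x_j-x_a).\tag{2}$$
Thus $w_L=\pm\partial x_L$ for $L\in\mathcal L$. Also $w_{J\cup\{n\}}=\pm x_J$ for $J\notin\Delta$.

Define additive maps $\theta:I\to H^*(T,U)$ and $\psi:D\to H^*(T,U)$ by
$$\theta(x_J)=\theta_{J\cup\{n\}}(x_J),\qquad \psi(x_L)=\theta_L(\partial x_L).$$
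They are injective, and $H^*(T,U)=\theta(I)\oplus\psi(D)$. By (1), $\theta$ is $E$-linear. By Lemma 1, $D\subset I$ and $\partial D\subset I$. We may therefore put
$$\kappa=\psi-\theta\partial:\ D\to H^*(T,U).$$
This map is injective, and $H^*(T,U)\to E$ has image $I$ and kernel $\kappa(D)$. The sequence of the pair becomes
$$0\to B\to H\xrightarrow{\ \delta\ }\kappa(D)\to0.\tag{3}$$

For all $u\in E$ we have $x_i\partial u+\partial(x_iu)=u$. Together with (1), this gives
$$x_i\psi(x_L)+\psi(x_ix_L)=\theta_L(x_L)=\theta(x_L).$$
It also gives $x_i\theta\partial(x_L)+\theta\partial(x_ix_L)=\theta(x_L)$. Subtracting, we obtain
$$\kappa(x_iu)=-x_i\kappa(u)\qquad(u\in D).\tag{4}$$

### 2.3. A ring retraction

Choose a smooth path $\gamma:[0,1]\to(0,2\pi)^m$ such that

* $\gamma_1(0)>\dots>\gamma_m(0)$;
* $\gamma_i(1)=2\pi-\gamma_i(0)$ for all $i$;
* no three coordinates of $\gamma(t)$ are ever equal.

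Such a path exists because the last condition removes only finitely many subspaces of codimension two.

For $J\in\Delta$, define $g_J:[0,1]\times(S^1)^J\to T$ by keeping the coordinates in $J$ and setting $z_i=\exp(\sqrt{-1}\,\gamma_i(t))$ for $i\in[m]\setminus J$. Let $T_{J,t}$ be the image of $\{t\}\times(S^1)^J$, oriented so that $\langle x_J,[T_{J,t}]\rangle=1$.

For $t=0,1$ the torus $T_{J,t}$ lies in $U$. Indeed, its coordinates indexed by $[n]\setminus J$ are distinct. So any set of indices with equal coordinates lies in $J\cup\{i\}$ for some $i\notin J$. This set weighs no more than $J\cup\{n\}$, so it is not long.

The union $\Pi=\bigcup_{J\in\Delta}T_{J,0}\subset U$ is a subcomplex of a product cell structure on $T$ whose differentials vanish. Hence $H^*(\Pi)=E/I=B$. Restriction to $\Pi$ is a ring homomorphism
$$\rho:H\to B,\qquad \rho(h)=\sum_{J\in\Delta}\langle h,[T_{J,0}]\rangle\,x_J,$$
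and it is the identity on $B$.

Thus $H=B\oplus C$, where $C=\ker\rho$ is an ideal. By (3), for each $u\in D$ there is a unique $y(u)\in C$ with $\delta y(u)=\kappa(u)$. The map $y:D\to C$ is an additive isomorphism of degree $-2$.

Since $\delta(x_ih)=-x_i\,\delta h$, equation (4) gives $x_iy(u)=y(x_iu)$. Rule 1 follows, using graded commutativity for right multiplication.

### 2.4. Products in $C$

The involution $\tau^*$ acts on $E^j$ by $(-1)^j$. It therefore acts in the same way on each $H^j(T,T\setminus W_K)$, and hence on $H^j(T,U)$.

Let $\sigma$ be the ring automorphism of $H$ equal to $(-1)^j\tau^*$ in degree $j$. Then $\delta\sigma=-\delta$. So for every $h\in H$, the element $\beta(h)=h+\sigma(h)$ lies in $B$.

Let $\partial_a$ be the odd derivation with $\partial_ax_a=1$ and $\partial_ax_i=0$ for $i\ne a$. Put $q=\sum_{a<b}\partial_b\partial_a$.

**Lemma 3.** *For $u\in D$, the element $\beta(y(u))$ is the class of $qu$ in $B$.*

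*Proof.* Let $u=\pm x_L$ and $c=y(u)$. We have $\rho(c)=0$ and $\tau_*[T_{J,0}]=(-1)^{|J|}[T_{J,1}]$. Therefore
$$\beta(c)=\rho(\sigma c)=\sum_J\langle c,[T_{J,1}]-[T_{J,0}]\rangle\,x_J=\sum_J\langle\kappa(u),[g_J]\rangle\,x_J .$$
The sums run over $J\in\Delta$ with $|J|=|L|-2$, and $[g_J]\in H_*(T,U)$ is the class of the cylinder.

Each set $L\setminus\{i\}$ contains an index outside $J$. The corresponding coordinate never equals $1$ on the cylinder. So the cylinder misses every $W_{(L\setminus\{i\})\cup\{n\}}$, and $\langle\theta\partial u,[g_J]\rangle=0$.

If $J\not\subset L$, then $|L\setminus J|\ge3$. By the choice of $\gamma$, the cylinder then also misses $W_L$, and the coefficient of $x_J$ is zero.

Otherwise $L=J\cup\{a,b\}$ with $a<b$, and we may take $u=x_ax_bx_J$. By (2), $\psi(u)$ is the pullback of the local orientation class at $1\in S^1\times(S^1)^J$ under
$$z\mapsto\big(z_b/z_a,\ (z_j/z_a)_{j\in J}\big).$$
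Its value on $[g_J]$ is thus the signed number of zeros of $\gamma_b-\gamma_a$. This function takes values in $(-2\pi,2\pi)$, starts negative and ends positive. The coefficient of $x_J$ is therefore $1$, as it is in $qu$. ∎

Now let $c=y(u)$ and $c'=y(u')$, so that $cc'\in C$. Since $\sigma$ is multiplicative,
$$\beta(cc')-cc'=(\beta(c)-c)(\beta(c')-c').$$
Taking components in $C$ gives
$$2cc'=\beta(c)c'+c\beta(c')=y\big((qu)u'+u(qu')\big).$$
For $u=x_L$ and $u'=x_{L'}$ with $|L\cap L'|\ge3$, both terms on the right vanish. For $u=x_ax_bx_A$ and $u'=x_ax_bx_{A'}$ as in rule 3, both equal $x_ax_bx_Ax_{A'}$. Since $H$ is torsion free, we may cancel the factor $2$. This proves rules 2 and 3, and Theorem B. ∎

## 3. Recovering $\Delta$ from the cohomology algebra

Fix a field $k$ of any characteristic. From now on $E,I,B,C,H$ denote the previous objects tensored with $k$. The integral cohomology is free, so $H=H^*(M_\ell;k)$. Primes refer to a second vector $\ell'$.

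The integral basis classes of degree one anticommute and square to zero. So every element of $H^1$ squares to zero, even in characteristic two. Every linear map $E^1\to H^1$ therefore extends to an algebra homomorphism $E\to H$.

Call $\ell$ *regular* if $\{n\}$ and $\{m-1,m\}$ are both short. In that case $d\ge1$, and Theorem B gives
$$B^d=0,\qquad H^d=k\,y_{[m]}.$$

**Proposition 4.** *If $\ell,\ell'$ are regular and $H\cong H'$ as graded algebras, then $\Delta=\Delta'$.*

### 3.1. Two lemmas

The first lemma is known. It follows from the exterior version of Gubeladze's theorem (see [G] and [S, §3]) and [FHS1, Lemma 3]. We give a short direct proof.

**Lemma 5.** *If $B\cong B'\ne0$ as graded algebras, then $\Delta=\Delta'$.*

*Proof.* Lift the isomorphism $B^1\to B'^1$ to $g\in GL(E^1)$, so that $gI=I'$. Because the lengths are ordered, invertible triangular substitutions $x_i\mapsto\sum_{j\ge i}c_{ij}x_j$ preserve both $I$ and $I'$. By the Bruhat decomposition, $g=b'wb$ with $b,b'$ triangular and $w$ a permutation. Hence $wI=I'$, that is, $w\Delta=\Delta'$.

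Let $\nu(i)$ be the number of members of $\Delta$ containing $i$. For $i<j$, replacing $j$ by $i$ injects the members containing $j$ but not $i$ into those containing $i$ but not $j$. So $\nu$ is nonincreasing, and if $\nu(i)=\nu(j)$ then the transposition $(i\,j)$ preserves $\Delta$.

The function $\nu'$ is also nonincreasing, and $\nu'\circ w=\nu$. Hence $\nu'=\nu$, and $w$ is a product of such transpositions. Thus $\Delta'=w\Delta=\Delta$. ∎

**Lemma 6.** *In a symplectic space $S$ over any field, every subspace $\Gamma$ of half the dimension has a Lagrangian complement.*

*Proof.* Write $\Gamma=\Gamma_0\oplus\Gamma_1$, where $\Gamma_0$ is the radical of the restricted form. There is an orthogonal decomposition
$$S=\Gamma_1\perp(\Gamma_0\oplus\Gamma_0^\vee)\perp\Gamma_2,$$
with $\Gamma_0^\vee$ isotropic and dual to $\Gamma_0$. The spaces $\Gamma_1$ and $\Gamma_2$ are symplectic of equal dimension. Choose an isomorphism $h:\Gamma_2\to\Gamma_1$ that reverses the sign of the form. Then $\Gamma_0^\vee\oplus\{v+hv:v\in\Gamma_2\}$ is a Lagrangian complement of $\Gamma$. ∎

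### 3.2. The top-degree form

Let $\ell$ be regular and put $V=H^1$. A basis of $V$ consists of the nonzero $x_i$ and the $y_L$ for the triples $L\in\mathcal L$, which we call *long triples*. By Lemma 1, if $L$ is a long triple, then
$$x_ix_j=0\ \text{ for }i,j\in L,\qquad x_j\ne0\ \text{ for }j\in[m]\setminus L.\tag{5}$$

Define an alternating $d$-form $\omega$ on $V$ by $v_1\cdots v_d=\omega(v_1,\dots,v_d)\,y_{[m]}$. Up to a nonzero scalar, $\omega$ is an invariant of the graded algebra $H$. Hence the following subspaces are invariants, where $\iota$ denotes contraction:
$$N=\{v\in V:\iota_v\omega=0\},\qquad Z=\bigcap\{\ker\lambda:\lambda\in V^*,\ \lambda\wedge\omega=0\}.$$

Whenever long triples exist, we will find a decomposition
$$V=X\oplus S\oplus N_0,\qquad\omega=\xi\wedge\eta.\tag{6}$$
Here $\xi$ is a volume form on $X$. The form $\eta$ is a nonzero $r$-form on $S$ such that $\iota_s\eta\neq0$ and $\lambda\wedge\eta\ne0$ for all nonzero $s\in S$ and $\lambda\in S^*$. Comparing components in (6) gives
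$$N=N_0,\qquad Z=S\oplus N_0,\qquad r=d-\dim(V/Z).$$
Inserting lifts of a basis of $V/Z$ into $\omega$ recovers $\eta$ on $Z/N\cong S$, up to a nonzero scalar. So $r$ and the pair $(Z/N,\,k\eta)$ are invariants of $H$.

Distinct long triples share exactly two elements. Suppose that $\{a,b,i\}$ and $\{a,b,j\}$ are two of them. Any other long triple either contains $\{a,b\}$, or is $\{a,i,j\}$ or $\{b,i,j\}$. Either of the last two excludes every $\{a,b,h\}$ with $h\notin\{i,j\}$. Thus exactly one of the following four cases occurs.

**Case 0: there is no long triple.** Then $V=B^1$ and $\omega=0$.

**Case 1: there is exactly one long triple $L$.** Put $P=[m]\setminus L$. We have $B^d=0$, and $x_iy_L=0$ for $i\in L$. So, up to order, the only nonzero product of $d$ basis vectors is $x_Py_L=\pm y_{[m]}$. Thus (6) holds with
$$X=\langle y_L,\ x_j:j\in P\rangle,\qquad S=0,\qquad N_0=\langle x_i:i\in L\rangle,\qquad r=0.$$

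**Case 2: there are at least two long triples, all inside a four-element set $Q$.** Put $P=[m]\setminus Q$ and $G=\{i\in Q:Q\setminus\{i\}\in\mathcal L\}$, so that $|G|\ge2$. Let
$$X=\langle x_j:j\in P\rangle,\quad S=\langle x_i,\ y_{Q\setminus\{i\}}:i\in G\rangle,\quad N_0=\langle x_i:i\in Q\setminus G\rangle.$$

A pair $\{i,j\}\subset Q$ lies in a long triple unless it equals $G$. By (5) and Theorem B, we get $N_0\cdot(S+N_0)=0$ and
$$ss'=\eta(s,s')\,y_Q+\mu(s,s')\,x_G\qquad(s,s'\in S)\tag{7}$$
for alternating forms $\eta$ and $\mu$, where $\mu=0$ unless $|G|=2$. Both $y_Q$ and $x_G$ annihilate $S$, so products of three elements of $S$ vanish. Since $|P|=d-2$ and $B^d=0$, it follows that $\omega=\xi\wedge\eta$.

The span of the $x_i$, $i\in G$, is isotropic for $\eta$. Moreover, $\eta(x_i,y_{Q\setminus\{j\}})$ is $\pm1$ for $i=j$ and zero otherwise. Thus $\eta$ is symplectic of rank $2|G|\ge4$. A 2-form with a linear factor has rank at most two, so $\lambda\wedge\eta\ne0$ for $\lambda\neq0$. Hence (6) holds with $r=2$.

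**Case 3: the long triples are the sets $\{a,b,i\}$ for $i\in G$, where $a<b$ and $|G|\ge3$.** Put $P=[m]\setminus(G\cup\{a,b\})$. For $i\in G$ put
$$u_i=y(x_ax_bx_i),\qquad v_i=x_i-u_i.$$
Let $S_+$ and $S_-$ be the spans of the $u_i$ and of the $v_i$ respectively, and let
$$X=\langle x_j:j\in P\rangle,\qquad S=S_+\oplus S_-,\qquad N_0=\langle x_a,x_b\rangle .$$

Theorem B gives $u_iu_j=u_ix_j$, so $S_+S_-=0$. By (5) and rule 1, $N_0S=0$. A nonzero product of $d$ basis vectors must involve $S$, because $B^d=0$. As $|P|+|G|=d$, the only candidates are $x_P\prod_{i\in G}u_i$ and $x_P\prod_{i\in G}v_i$. The first equals $\pm y_{[m]}$, and their sum is $x_Px_G\in B^d=0$.

Thus $\omega=\xi\wedge\eta$ with $\eta=\eta_+-\eta_-$, where $\eta_\pm$ is a volume form on $S_\pm$. Comparing components shows that $\eta$ satisfies the conditions in (6), with $r=|G|\ge3$.

Let $s=s_++s_-$ with $s_\pm\in S_\pm$. The kernel of the form $\iota_s\eta$ has codimension $r-1$ if exactly one of $s_\pm$ is nonzero. Since $r\ge3$, it has codimension $2(r-1)$ if both are nonzero. Hence $\eta$ determines the subset $S_+\cup S_-$ of $Z/N$.

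### 3.3. Proof of Proposition 4

Let $\phi:H\to H'$ be an isomorphism. The four cases are distinguished by the vanishing of $\omega$ and by $r$, so $\ell$ and $\ell'$ belong to the same case. Also $\phi(N)=N'$ and $\phi(Z)=Z'$.

Put $\Gamma=\phi^{-1}(C'^1)\subset V$. We will construct a graded algebra homomorphism
$$\alpha:B\to H\qquad\text{with}\qquad\alpha(B^1)+\Gamma=V.\tag{8}$$
This suffices. Indeed, $\rho'\phi\alpha:B\to B'$ is then onto in degree one, and hence onto. By symmetry there is also a surjection $B'\to B$. So $B\cong B'$, and Lemma 5 applies.

**Case 0.** Take $\alpha$ to be the inclusion.

**Case 1.** Here $\Gamma$ is a line not contained in $N$. Modulo $N$, it is spanned by a nonzero vector $\sum_{j\in P}a_jx_j+a_0y_L$. Choose $c_j\in k$ with $\sum_{j\in P}a_jc_j\ne a_0$. This is possible over any field, because $a_0$ and the $a_j$ are not all zero. Set
$$\alpha(x_j)=x_j+c_jy_L\quad(j\in P),\qquad\alpha(x_i)=x_i\quad(i\in L).$$

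Since $P\in\Delta$, every $J\notin\Delta$ contains some $i\in L$. As $x_iy_L=0$, we get $\alpha(x_J)=x_J=0$. So $\alpha$ is well defined on $B$. The space $\alpha(B^1)$ is a hyperplane containing $N$. By the choice of the $c_j$, it does not contain $\Gamma$. This gives (8).

**Case 2.** The subspace $C'^1\subset S'$ has half the dimension of $S'$. So $\Gamma\subset Z$, and its image in $Z/N\cong S$ has dimension $|G|$. By Lemma 6, this image has a Lagrangian complement in $S$. Let $(s_i)_{i\in G}$ be a basis of that complement, and set
$$\alpha(x_i)=s_i\quad(i\in G),\qquad\alpha(x_j)=x_j\quad(j\notin G).$$

We check that $\alpha(x_J)=0$ for every $J\notin\Delta$.

* If $J$ misses $G$, then $\alpha(x_J)=x_J=0$.
* If $J$ meets both $G$ and $Q\setminus G$, then $\alpha(x_J)=0$ because $NS=0$.
* Otherwise $J\subset P\cup G$. By Lemma 1, $P\cup\{i\}\in\Delta$ for each $i\in G$. So $J$ contains two distinct elements $i,j$ of $G$. By (7), $s_is_j=\mu(s_i,s_j)x_G$. This vanishes unless $G=\{i,j\}$, and then $\alpha(x_J)$ is a multiple of $x_J=0$.

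Thus $\alpha$ is well defined. Its image contains $X$, $N$ and the chosen complement, which gives (8).

**Case 3.** Here $C'^1=S'_+$. So $\Gamma\subset Z$, and its image in $Z/N\cong S$ is an $r$-dimensional subspace contained in $S_+\cup S_-$. No vector space is the union of two proper subspaces, so this image is $S_+$ or $S_-$.

The span of the elements $x_i=u_i+v_i$, $i\in G$, is a complement in $S$ to both $S_+$ and $S_-$. Since $B^1$ also contains $X$ and $N$, the inclusion satisfies (8). ∎

## 4. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* The integral cohomology is free. Tensoring the given isomorphism with a residue field $k$ of $R$ therefore yields an isomorphism $H\cong H'$ over $k$.

**Vectors that are not regular.** If $\{n\}$ is long, then $\Delta=\mathcal L=\emptyset$ and $H=0$. If $\{n\}$ is median, then $\Delta=\{\emptyset\}$, $\mathcal L=\emptyset$ and $H=k$.

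If $\{n\}$ is short, then $\dim H\ge2$. Moreover, $\dim H^d$ equals one plus the number of pairs in $[m]$ that are not short. So $H$ distinguishes these three possibilities and detects regularity.

Suppose that $\{n\}$ is short but $\{m-1,m\}$ is not. Then $[m-2]\in\Delta$. The sets $\{m-1,n\}$ and $\{m,n\}$ weigh at least as much as $\{m-1,m\}$, so neither is short. It follows that:

* $\Delta$ consists of all subsets of $[m-2]$ and the first $e$ of the two singletons $\{m-1\},\{m\}$, for some $e\in\{0,1,2\}$;
* every member of $\mathcal L$ contains $\{m-1,m\}$, and every proper superset of this pair in $[m]$ belongs to $\mathcal L$.

If $\{m-1,m\}$ is long, then $e=0$ and $\dim H^0=2$. If it is median, then $\dim H^0=1$ and $\dim H=2^{d+1}-1+e$. So for vectors that are not regular, the Betti numbers determine $\Delta$ and $\mathcal L$, as already observed in [FHS1].

**Regular vectors.** Proposition 4 gives $\Delta=\Delta'$. To recover $\mathcal L$, we use the Poincaré duality defect introduced in [FHS1]:
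$$\mathrm{Rad}=\bigoplus_j\{h\in H^j:\ hH^{d-j}=0\}.$$

Recall that $B^d=0$. In complementary degrees, $x_Jy_L=\pm y_{[m]}$ if $J=[m]\setminus L$, and $x_Jy_L=0$ otherwise. Multiplying a homogeneous element of $\mathrm{Rad}$ by the classes $x_{[m]\setminus L}$ shows that it lies in $B$. Multiplying by the classes $y_L$ then shows that $\mathrm{Rad}$ is exactly the span of the $x_J$ with $J\in\Delta$ and $[m]\setminus J\notin\mathcal L$.

Let $\ell^+$ be obtained from $\ell$ by increasing $\ell_n$ slightly. This vector is regular, and
$$\mathcal L(\ell^+)=\mathcal L,\qquad\Delta(\ell^+)=\{[m]\setminus L:L\in\mathcal L\}.$$
By Theorem B, $H/\mathrm{Rad}\cong H^*(M_{\ell^+};k)$, and likewise for $\ell'$. An isomorphism $H\to H'$ carries $\mathrm{Rad}$ onto $\mathrm{Rad}'$. Proposition 4, applied to $\ell^+$ and $\ell'^+$, now gives $\mathcal L=\mathcal L'$. Hence $\ell$ and $\ell'$ have the same long sets. ∎

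*Proof of Corollary C.* Vectors in the same stratum have homeomorphic polygon spaces [HR, Theorem 1.1]. Together with Theorem A, this proves (i).

For (ii), take $k=\mathbb F_2$ and use Lovász's counting argument [L]. The tensor product is the coproduct of graded commutative $k$-algebras. So for every finite algebra $A$ of this kind, the Künneth formula gives
$$|\mathrm{Hom}(H,A)|\,|\mathrm{Hom}(H^*(Y;k),A)|=|\mathrm{Hom}(H',A)|\,|\mathrm{Hom}(H^*(Y;k),A)|.$$
The common factor is nonzero, as restriction to a point of $Y$ shows. Thus $H$ and $H'$ have equally many homomorphisms to every such $A$.

Sorting homomorphisms by their image and inducting on $|A|$, we see that they also have equally many surjections onto every $A$. In particular, $H$ and $H'$ surject onto each other. They are therefore isomorphic, and Theorem A applies. ∎

## References

Theorem numbers follow the arXiv versions where these are listed.

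[D] D. M. Davis, *On the zero-divisor-cup-length of spaces of oriented isometry classes of planar polygons*, Topology Appl. 207 (2016); arXiv:1511.05783.

[FHS1] M. Farber, J.-C. Hausmann, D. Schütz, *On the conjecture of Kevin Walker*, J. Topol. Anal. 1 (2009); arXiv:0708.2995.

[FHS2] M. Farber, J.-C. Hausmann, D. Schütz, *The Walker conjecture for chains in $\mathbb R^d$*, Math. Proc. Cambridge Philos. Soc. 151 (2011); arXiv:0903.0472.

[FS] M. Farber, D. Schütz, *Homology of planar polygon spaces*, Geom. Dedicata 125 (2007); arXiv:math/0609140.

[G] J. Gubeladze, *The isomorphism problem for commutative monoid rings*, J. Pure Appl. Algebra 129 (1998).

[HK] J.-C. Hausmann, A. Knutson, *The cohomology ring of polygon spaces*, Ann. Inst. Fourier 48 (1998).

[HR] J.-C. Hausmann, E. Rodriguez, *The space of clouds in Euclidean space*, Experiment. Math. 13 (2004).

[KM] M. Kapovich, J. Millson, *On the moduli space of polygons in the Euclidean plane*, J. Differential Geom. 42 (1995).

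[L] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. 18 (1967).

[S] D. Schütz, *The isomorphism problem for planar polygon spaces*, J. Topol. 3 (2010); arXiv:0906.4499.

[W] K. Walker, *Configuration spaces of linkages*, undergraduate thesis, Princeton University, 1985.
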